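\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Om}{O^*(1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Counting the zeros of monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero set of the Higgs field of an $\SU(2)$ monopole of
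charge $k$ on $\R^3$ has at most $2^{ck^2}$ connected components, where
$c$ is an absolute constant. The same bound holds for the total Betti
number of every surface of constant positive energy density, and for the
number of peaks of the energy. The Higgs field is expressed through the
values, on twistor lines, of a transcendental function on the spectral
curve. We use Nahm's equations to bound the winding of this function
uniformly over the moduli space, and then apply the method of fewnomials.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{monopole} is a finite energy solution $(\nabla,\Phi)$ of the
Bogomolny equation $F_\nabla=*\nabla\Phi$ on $\R^3$ with gauge group
$\SU(2)$, normalised so that $|\Phi|^2=-\frac12\tr\Phi^2$ tends to $1$ at
infinity. Its charge $k\geqslant1$ is the degree of the Higgs field $\Phi$
on a large sphere, and its energy density is, up to a constant factor,
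\[
\cE=|\nabla\Phi|^2=\tfrac12\Delta|\Phi|^2 .
\]
This tends to $0$ at infinity \cite{JT}. The zeros of $\Phi$ are
traditionally regarded as the positions of the monopole, and our purpose
is to bound their number in terms of $k$.

For abelian vortices in the plane the number of zeros is at most the
charge \cite{JT}, and the same was long expected of monopoles. Houghton
and Sutcliffe \cite{HS} then found numerically that the tetrahedral
monopole of charge three has five zeros, and Sutcliffe \cite{Su} found
seven for the octahedral monopole of charge five. Zeros of negative index
occur, so topology gives no bound. Nor does analyticity by itself,
because the moduli space is not compact. The fields of charge two have
been found explicitly by Braden and Enolski \cite{BE2}, who also showed
how to construct the fields of any charge from the spectral curve
\cite{BE}. We know of no published bound for the number of zeros in
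general charge.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every monopole of
charge $k$, each of the following numbers is at most $2^{ck^2}$:
\begin{enumerate}
\item[(i)] the number of connected components of $\Phi^{-1}(0)$, and in
particular the number of isolated zeros of $\Phi$;
\item[(ii)] the sum of the Betti numbers of $\{|\Phi|^2=t\}$ for
$0\leqslant t<1$, and of $\{\cE=t\}$ for $t>0$;
\item[(iii)] the number of strict local maxima of $\cE$.
\end{enumerate}
\end{theorem}

No symmetry or genericity is assumed. The bound has the same shape as
that of Gabrielov, Novikov and Shapiro \cite{GNS} for the equilibria of
$k$ point charges, and like theirs it comes from Khovanskii's theory of
fewnomials \cite{Kh}.

A point $x\in\R^3$ defines a twistor line in $T\PP^1$, which meets the
spectral curve $S$ of the monopole in $2k$ points. The value of
$|\Phi(x)|^2$ is a rational function of these points and of $2k$
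non-zero complex numbers $w_j$, which are exponentials of abelian
integrals on $S$. Fewnomial bounds apply to real exponentials of any
size, but to complex exponentials only if their arguments are
restricted. The main work is therefore to bound the winding of the $w_j$,
however far apart the constituent monopoles are and however degenerate
$S$ becomes.

The paper is arranged as follows. In \S\ref{sec:twistor} we recall the
twistor description of monopoles and derive the formula for $|\Phi|^2$.
In \S\ref{sec:nahm} we prove two estimates for Nahm's equations away from
the poles, and in \S\ref{sec:modulus} we use them to compare the
transcendental function on $S$ with algebraic ones. Its phase is bounded
in \S\ref{sec:phase}. The count is made in \S\ref{sec:count}.

Throughout, a quantity is called \emph{moderate} if its absolute value is
at most $C^k$ for an absolute constant $C$, and $\Om$ stands for a
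moderate quantity. Matrices are given the Hilbert--Schmidt norm.

\section{Monopoles and twistor lines}\label{sec:twistor}

We begin by collecting the facts about monopoles that we need; a general
reference is \cite{AH}. Conventions in the literature differ by
orthogonal transformations of $\R^3$ and by the sign of $\Phi$, neither
of which affects Theorem~\ref{thm:main}.

The space of oriented lines in $\R^3$ is $T\PP^1$, with coordinates
$(\zeta,\eta)$. The line $(\zeta,\eta)$ has direction
$n=(2\re\zeta,\,2\im\zeta,\,1-|\zeta|^2)/(1+|\zeta|^2)$. For $x\in\R^3$
put $z=x_1+ix_2$ and
\[
\eta_x(\zeta)=z-2x_3\zeta-\bar z\zeta^2,\qquad
m_x(\zeta)=-\tfrac12\eta_x'(\zeta)=x_3+\bar z\zeta .
\]
The lines through $x$ form the twistor line $C_x=\{\eta=\eta_x(\zeta)\}$.
Direct calculation gives
\begin{equation}\label{eq:m}
m_x=x\cdot n-\frac{\bar\zeta\,\eta_x}{1+|\zeta|^2},\qquad
m_x+\frac{\eta_x}\zeta=\frac z\zeta-x_3,\qquad
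m_x^2+\bar z\,\eta_x=|x|^2 .
\end{equation}
Let $L$ be the line bundle on $T\PP^1$ whose sections are pairs of
functions $(s_0,s_\infty)$ on $\{\zeta\ne\infty\}$ and $\{\zeta\neq0\}$
with $s_\infty=e^{\eta/\zeta}s_0$. We shall use the following three
results.

\smallskip
(a) (Hitchin \cite{H1}.) The solutions of $(\nabla_n-i\Phi)s=0$ along
oriented lines form a holomorphic rank two bundle $\cV$ on $T\PP^1$ with
trivial determinant. Evaluation at $x$ trivialises $\cV$ holomorphically
on $C_x$. The solutions decaying at the two ends of a line form
subbundles isomorphic to $L^{\pm1}(-k)$. The divisor on which these
coincide is the \emph{spectral curve} $S$, with equation
\[
P(\zeta,\eta)=\eta^k+a_1(\zeta)\eta^{k-1}+\dots+a_k(\zeta)=0,\qquad
\deg a_j\leqslant 2j .
\]

(b) (Donaldson \cite{Do}, Hurtubise \cite{Hu}.) The moduli space of
framed monopoles is diffeomorphic to the space of based rational maps of
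degree $k$, and the denominator of the map is $P(0,\cdot)$. Call a
monopole \emph{reduced} if the discriminant of $P$ with respect to $\eta$
is not identically zero. It follows that every monopole is a limit of
reduced ones, with $|\Phi|^2$ converging smoothly on compact sets.

(c) (Hitchin \cite{H2}.) For a reduced monopole there are Hermitian
$k\times k$ matrices $X_1,X_2,X_3$, smooth in $s\in(0,2)$, which satisfy
Nahm's equations, namely $X_1'=-i[X_2,X_3]$ and its cyclic permutations,
and for which
\[
P=\det(\eta-A),\qquad A=Z-2X_3\zeta-Z^*\zeta^2,\qquad Z=X_1+iX_2 .
\]

Until the proof of Theorem~\ref{thm:main} at the end of the paper, the
monopole is assumed to be reduced. Exterior product with the two
subbundles in (a) gives a map
\begin{equation}\label{eq:incl}
\cV\longrightarrow L(k)\oplus L^{-1}(k)
\end{equation}
with determinant $P$. On $S$ its first component is $f$ times its second,
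where $f$ is a nowhere vanishing section of $L^2|_S$. Thus $f$ is given
by nowhere vanishing holomorphic functions $f_0$ and
$f_\infty=e^{2\eta/\zeta}f_0$ on the two charts of $S$. For $x\in\R^3$ we
put
\[
f_x=f_0\,e^{-2m_x(\zeta)} .
\]

\begin{definition}\label{def:good}
A point $x\in\R^3$ is \emph{good} if the polynomial
$P_x(\zeta)=P(\zeta,\eta_x(\zeta))$ has exactly $2k$ distinct roots
$\zeta_1,\dots,\zeta_{2k}$, all non-zero. We then write
$w_j=f_x(\zeta_j,\eta_x(\zeta_j))$.
\end{definition}

The next statement is a form of the Atiyah--Ward construction; compare
\cite{CG,BE}. Let $\sigma=\diag(1,-1)$.

\begin{proposition}\label{prop:higgs}
Let $x$ be good. The pairs of polynomials
$\alpha=\sum_0^k\alpha_l\zeta^l$, $\beta=\sum_0^k\beta_l\zeta^l$ with
\begin{equation}\label{eq:interp}
\alpha(\zeta_j)=w_j\,\beta(\zeta_j)\qquad(1\leqslant j\leqslant 2k)
\end{equation}
form a two-dimensional space, on which both $(\alpha_0,\beta_0)$ and
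$(\alpha_k,\beta_k)$ are linear coordinates. If $R(x)$ is the matrix
taking the first pair to the second, then
\[
8|\Phi|^2=\tr\bigl(R^{-1}\partial_3R-R^{-1}\sigma R-\sigma\bigr)^2 .
\]
\end{proposition}

\begin{proof}
On $C_x$ the map \eqref{eq:incl} is injective with cokernel of length
$2k$. Its image is therefore the subsheaf on which the first component is
$f$ times the second at the $2k$ points of $C_x\cap S$. By \eqref{eq:m}
the pair $(e^{m_x},e^{z/\zeta-x_3})$ trivialises $L$ on $C_x$. So the
sections of $\cV$ on $C_x$ are the pairs $(e^{m_x}\alpha,e^{-m_x}\beta)$
satisfying \eqref{eq:interp}. The points of $C_x$ over $\zeta=0$ and
$\zeta=\infty$ are not on $S$, and $\cV$ is trivial on $C_x$. Hence
evaluation at these points gives isomorphisms to $\C^2$, namely
\[
\epsilon_0=e^{x_3\sigma}(\alpha_0,\beta_0)^T,\qquad
\epsilon_\infty=e^{-x_3\sigma}(\alpha_k,\beta_k)^T .
\]

These two points of $T\PP^1$ are the two orientations of the vertical
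line through $x$, and they do not move as $x_3$ varies. In a parallel
frame along this line we therefore have
$\partial_3(\epsilon_0^{-1})=i\Phi\epsilon_0^{-1}$ and
$\partial_3(\epsilon_\infty^{-1})=-i\Phi\epsilon_\infty^{-1}$. Thus
$h=\epsilon_\infty\epsilon_0^{-1}=e^{-x_3\sigma}Re^{-x_3\sigma}$ satisfies
$h^{-1}\partial_3h=\epsilon_0(2i\Phi)\epsilon_0^{-1}$. Now take the trace
of the square.
\end{proof}

\begin{example}
Let $k=1$, $P=\eta$ and $f_0=1$. At $x=(r,0,0)$ the roots are $\pm1$ and
the corresponding $w_j$ are $e^{\mp2r}$. One finds $R^2=1$,
$R^{-1}\partial_3R=-R/r$ and $R\sigma+\sigma R=-2\coth2r$. The formula
gives $|\Phi|=\coth 2r-1/(2r)$, which is the Prasad--Sommerfield
solution.
\end{example}

Although $f_0$ is transcendental, its logarithmic derivative is not.

\begin{lemma}\label{lem:Q}
There is a polynomial $Q(\zeta,\eta)$ of degree at most $3k$ such that
$d\log f_0=Q\,d\zeta/P_\eta$ on the part of $S$ where $P_\eta\ne0$.
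\end{lemma}

\begin{proof}
Let $\eta^1,\dots,\eta^k$ be the local branches of $S$, and let
$\gamma^l$ be $d\log f_0/d\zeta$ on the $l$th branch. Put
$Q=\sum_l\gamma^l\prod_{l'\ne l}(\eta-\eta^{l'})$, so that
$Q=\gamma^lP_\eta$ on that branch. The coefficients of $Q$ are
single-valued in $\zeta$. Near any $\zeta_0\in\C$ they are
$O(|\zeta-\zeta_0|^{-1+1/k})$, because $d\log f_0$ is holomorphic on the
normalisation of $S$, so they are entire. At infinity
$\eta^l=O(\zeta^2)$, and $\gamma^l=O(1)$ because
$d\log f_0=d\log f_\infty-2d(\eta/\zeta)$. So the coefficients are
polynomials of degree at most $2k-2$.
\end{proof}

\section{Nahm's equations away from the poles}\label{sec:nahm}

In this section we study the solution in (c) on the middle third
$I=[\frac23,\frac43]$ of its interval. The matrices $X_j$ may be
arbitrarily large there, but they are close to being constant and
commuting. The first step of the proof is a one-dimensional form of
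Simpson's estimate for harmonic bundles \cite{Si}.

\begin{lemma}\label{lem:commute}
There are commuting Hermitian matrices $D_1,D_2,D_3$ such that
$|X_j(s)-D_j|$ is moderate for all $s\in I$.
\end{lemma}

\begin{proof}
Nahm's equations say that $Z'=[X_3,Z]$ and $X_3'=\frac12[Z,Z^*]$. In
particular the eigenvalues $z_a$ of $Z$ are constant. The function
$q=|Z|^2-\sum|z_a|^2$ is non-negative, and differentiating twice gives
\[
q''=|[Z,Z^*]|^2+4|[X_3,Z]|^2=4\textstyle\sum_j|X_j'|^2 .
\]
Henrici's inequality \cite{He} states that
$q^2\leqslant\frac1{12}(k^3-k)|[Z,Z^*]|^2$, so $q''\geqslant k^{-3}q^2$.
The function $q_1=24k^3(\frac49-(s-1)^2)^{-2}$ satisfies
$q_1''\leqslant k^{-3}q_1^2$ on $(\frac13,\frac53)$ and tends to infinity
at both ends. Since $q-q_1$ can have no positive maximum,
$q\leqslant q_1$. Thus $q$ is moderate on $[\frac12,\frac32]$.
Integrating $q''$ against a fixed cut-off function shows that
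$\int_I\sum|X_j'|^2$ is moderate. Hence the $X_j$ have moderate
oscillation on $I$, and at some $s\in I$ all their commutators are
moderate.

Fix this $s$. Divide the spectrum of $X_1$ into groups by cutting at
every gap longer than $1$, and decompose $\C^k$ accordingly. On each
summand $X_1$ is at moderate distance from a scalar. The parts of $X_2$
and $X_3$ outside the diagonal blocks are bounded by $|[X_1,X_2]|$ and
$|[X_1,X_3]|$. When we discard them the commutator $[X_2,X_3]$ remains
moderate, since its diagonal blocks change only by products of the
discarded parts. Now repeat this inside each block, using the spectrum of
$X_2$. After a moderate change $X_1$ and $X_2$ are scalar on each of the
smaller blocks, and $X_3$ preserves these blocks.
\end{proof}

Divide $I$ into $\nu=2k-1$ intervals $I_i=[s_{i-1},s_i]$ of equal length
$\ell$, so that
\begin{equation}\label{eq:ell}
3\nu\ell=2 .
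\end{equation}
A solution of a nearly diagonal linear system may change its rate of
growth several times, but each change is rapid. So one of the $I_i$ sees
no change.

\begin{lemma}\label{lem:growth}
Let $H=\diag(\lambda_1,\dots,\lambda_k)$ be real, and let
$\varphi\colon I\to\C^k\setminus\{0\}$ be smooth with
$|\varphi'-H\varphi|\leqslant K|\varphi|$, where $K$ is moderate. Then
there are indices $i,a$ and a point $s\in I_i$ such that
\[
|\varphi_a(s)|\geqslant k^{-1/2}|\varphi(s)|,\qquad
\log\frac{|\varphi(s_i)|}{|\varphi(s_{i-1})|}=\ell\lambda_a+\Om .
\]
\end{lemma}

\begin{proof}
Put $\xi=\varphi/|\varphi|$, $\mu=\langle H\xi,\xi\rangle$ and
$V=|(H-\mu)\xi|$. Then
\[
\bigl|(\log|\varphi|)'-\mu\bigr|\leqslant K,\qquad
\mu'\geqslant2V^2-2KV\geqslant V^2-K^2 .
\]
Also $V\geqslant d(\mu)$, where $d$ denotes distance from the spectrum of
$H$. Let $b=\max(2K,5/\ell)$. Whenever $d(\mu)\geqslant b$ we have
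$\mu'\geqslant d(\mu)^2/2$.

The function $\mu$ takes values in the convex hull of the spectrum, and
the part of this hull where $d>b$ has at most $k-1$ components. Each can
only be crossed upwards. So $\mu$ lies in it during at most one interval
of time, of length at most $2\int_b^\infty2t^{-2}dt=4/b<\ell$. Such an
interval meets at most two of the $I_i$. As $\nu>2(k-1)$, there is an
$I_i$ on which $d(\mu)\leqslant b$ throughout.

On this $I_i$ the function $\mu$ varies by at most $2kb$, and so
$\int_{I_i}V^2\leqslant2kb+K^2$. Choose $s\in I_i$ at which $V$ is
moderate, and $a$ with $|\xi_a(s)|\geqslant k^{-1/2}$. Then
$|\lambda_a-\mu(s)|\leqslant k^{1/2}V(s)$. Hence $\mu=\lambda_a+\Om$ on
$I_i$, and the result follows by integration.
\end{proof}

\section{The modulus of the trivialisation}\label{sec:modulus}

We now compare $|f_0|$ with functions that are algebraic on $S$. The link
with \S\ref{sec:nahm} is the linearity of Nahm's flow on the Jacobian
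\cite{H2,ES}. Because of \eqref{eq:ell}, the flow over any one of the
intervals $I_i$ determines $f_0$ up to a meromorphic factor.

Choose an orthonormal basis of $\C^k$ in which the matrices $D_j$ are
diagonal, and let $y_1,\dots,y_k\in\R^3$ be their joint eigenvalues. We
abbreviate $\eta_{y_a},m_{y_a},f_{y_a}$ to $\eta_a,m_a,f_a$. Nahm's
equations have the Lax form $A'=[M,A]$, where, as in \eqref{eq:m},
\begin{equation}\label{eq:M}
M=X_3+Z^*\zeta=X\cdot n-\frac{\bar\zeta A}{1+|\zeta|^2},\qquad
M+\frac A\zeta=\frac Z\zeta-X_3 .
\end{equation}

Let $\Sigma$ be the normalisation of an irreducible component of $S$. The
meromorphic functions $\eta-\eta_a$ on $\Sigma$ have degree at most $2k$.
For $0\leqslant i\leqslant\nu$ let $v_i$ be a column of the adjugate of
$\eta-A(\zeta,s_i)$ which is not identically zero on $\Sigma$. There is
one because $S$ is reduced. At a general point $v_i$ spans the eigenline
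of $A(\zeta,s_i)$. The polar divisors of its entries are bounded by
$2k-2$ times that of $\zeta$, so the entries have degree at most $2k^2$.
We write $\ord v_i$ for the least order of an entry at a given point.

Let $U_i(\zeta)$ be the solution operator of $\psi'=M\psi$ from $s_{i-1}$
to $s_i$. It is entire and invertible, and it takes eigenlines to
eigenlines. Thus
\[
U_iv_{i-1}=g_iv_i
\]
for a function $g_i$ which is meromorphic where $\zeta\neq\infty$, with
$\ord g_i=\ord v_{i-1}-\ord v_i$. On eigenvectors, $e^{\ell\eta/\zeta}U_i$
agrees with the solution operator for $M+A/\zeta$, which is holomorphic
and invertible at $\zeta=\infty$. So $e^{\ell\eta/\zeta}g_i$ is
meromorphic there, with order given by the same formula. By
\eqref{eq:ell},
\begin{equation}\label{eq:r}
r_i=g_i^{3\nu}/f_0=(e^{\ell\eta/\zeta}g_i)^{3\nu}/f_\infty
\end{equation}
is a meromorphic function on $\Sigma$ of degree at most $12\nu k^2$. Put
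\[
\rho_i=3\nu\log\bigl(|v_{i-1}|/|v_i|\bigr)-\log|r_i| .
\]

Consider, on all the components, the functions $r_i$, the functions
$\eta-\eta_a$ and the entries of the $v_i$, omitting any that vanish
identically. Let $\Lambda\subset\C$ consist of the finite
$\zeta$-coordinates of their zeros and poles, the roots of the
discriminant of $P$, and $0$. This set has a moderate number of points.
Let $\delta(\zeta)$ be the distance from $\zeta$ to $\Lambda$, so that
$\delta(\zeta)\leqslant|\zeta|$.

\begin{proposition}\label{prop:modulus}
There is a moderate $K_1$ with the following property. At every point of
$S$ with $|\zeta|\leqslant6$ and $\zeta\notin\Lambda$ there are indices
$a,i$ such that
\[
|\eta-\eta_a|\leqslant K_1,\qquad
\bigl|\log|f_a|-\rho_i\bigr|\leqslant K_1 .
\]
\end{proposition}

\begin{proof}
Let $\psi(s)\neq0$ solve $\psi'=M\psi$ and $A\psi=\eta\psi$. By
\eqref{eq:M} the vector
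$\varphi=\exp\bigl(s\bar\zeta\eta/(1+|\zeta|^2)\bigr)\psi$ satisfies
$\varphi'=(X\cdot n)\varphi$. Lemma~\ref{lem:commute} allows us to apply
Lemma~\ref{lem:growth} with $\lambda_a=y_a\cdot n$, and we obtain $i$,
$a$ and $s$. Since $A=\diag(\eta_1,\dots,\eta_k)+\Om$, the $a$th entry of
the equation $A\varphi(s)=\eta\varphi(s)$ shows that $\eta-\eta_a$ is
moderate. Using this and \eqref{eq:m} we get
\[
\log\frac{|g_i|\,|v_i|}{|v_{i-1}|}
=\log\frac{|\psi(s_i)|}{|\psi(s_{i-1})|}=\ell\re m_a+\Om .
\]
Multiplying by $3\nu$ and using \eqref{eq:r} gives the second inequality.
\end{proof}

The indices in Proposition~\ref{prop:modulus} vary from point to point.
We next show that this does not prevent a bound on derivatives.

\begin{lemma}\label{lem:bloch}
Let $g$ be holomorphic and nowhere zero on a disc, and suppose that it is
constant or takes each value at most $d$ times. Then the oscillation of
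$\log|g|$ on the concentric disc of half the radius is at most $Cd$,
where $C$ is absolute.
\end{lemma}

\begin{proof}
The image of $\log g$ contains no disc of radius greater than $\pi d$.
Bloch's theorem then bounds $|g'/g|$ on the smaller disc by a constant
times $d$ divided by the radius.
\end{proof}

\begin{proposition}\label{prop:gradient}
Let $p=(\zeta,\eta)\in S$ with $|\zeta|\leqslant4$ and
$\zeta\notin\Lambda$. Let $B$ be the sheet of $S$ through $p$ over the
disc of radius $\delta(\zeta)/2$ about $\zeta$. If $\eta-\eta_a$ is
moderate at $p$, then it is moderate on $B$, and
$\delta(\zeta)\,d\log f_a/d\zeta$ is moderate at $p$.
\end{proposition}

\begin{proof}
Write $\delta=\delta(\zeta)$. By Lemma~\ref{lem:bloch} each $\rho_i$ has
moderate oscillation on $B$, and each $|\eta-\eta_b|$ varies on $B$ by a
factor of at most $e^{2Ck}$. This gives the first assertion.

Suppose that $|\eta-\eta_b|\leqslant K_1$ somewhere on $B$, and put
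$y=y_b-y_a$. Then $\eta_y$ is moderate on $B$, so by Cauchy's estimate
$\delta m_y=-\delta\eta_y'/2$ is moderate at $p$. The last identity in
\eqref{eq:m} gives $|y|\leqslant|m_y|+|\eta_y|$, so $\delta|y|$ is
moderate. Hence $\log|f_a|-\log|f_b|=2\re m_y$ has moderate oscillation
on $B$.

Proposition~\ref{prop:modulus} now shows that the values of $\log|f_a|$
on $B$ lie in a union of at most $k\nu$ intervals of moderate length, one
for each pair $(b,i)$. As $B$ is connected, $\log|f_a|$ has moderate
oscillation on $B$. The gradient estimate for harmonic functions
completes the proof.
\end{proof}

\section{The phase of the trivialisation}\label{sec:phase}

In this section we bound the winding of the numbers $w_j$. Let
$p=(\zeta,\eta)\in S$. By \eqref{eq:m}, moving $x$ along the line $p$
changes $m_x(\zeta)$ by a real number. So
\[
\theta(p)=\arg f_x(p)\in\R/2\pi\mathbb Z\qquad(p\in C_x)
\]
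depends only on $p$, and the arguments of the $w_j$ are values of
$\theta$. Moreover
\begin{equation}\label{eq:theta}
\theta=\arg f_a+2\im\frac{\bar\zeta(\eta-\eta_a)}{1+|\zeta|^2}
\qquad(1\leqslant a\leqslant k).
\end{equation}

\begin{theorem}\label{thm:phase}
There are a moderate positive integer $\kappa$ and a moderate number of
open sets $U\subset\C\setminus\{0\}$ such that:
\begin{enumerate}
\item[(i)] the sets $U$ cover all but finitely many points of $\C$;
\item[(ii)] each $U$ is defined by at most four strict real polynomial
inequalities of degree at most two, and contains no root of the
discriminant of $P$;
\item[(iii)] on the part of $S$ over $U$, the phase $\theta$ has a
continuous real lift with $|\theta|<\pi\kappa$.
\end{enumerate}
\end{theorem}

Integrating Proposition~\ref{prop:gradient} would give a bound which
diverges logarithmically near $\Lambda$. To avoid this we use a standard
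covering by annuli, of the kind used in \cite{BN}.

\begin{lemma}\label{lem:cover}
All but finitely many points of $\{|\zeta|\leqslant1\}$ are covered by a
moderate number of annuli $\{r<|\zeta-\zeta_0|<r'\}$, with $r\geqslant0$,
on each of which $|\zeta|\leqslant4$ and
$\delta(\zeta)\geqslant|\zeta-\zeta_0|/2$.
\end{lemma}

\begin{proof}
For $\zeta_0\in\Lambda$ with $|\zeta_0|\leqslant2$, remove from $(0,2)$
the intervals $[\rho/2,2\rho]$, where $\rho$ runs through the distances
from $\zeta_0$ to the other points of $\Lambda$. At most $|\Lambda|$ open
intervals remain. The annuli about $\zeta_0$ with these ranges of radii
have the required properties.

Suppose that $\zeta\notin\Lambda$ is a point of the unit disc which is
not yet covered, and let $\zeta_0$ be a nearest point of $\Lambda$. Then
$\rho/2\leqslant\delta(\zeta)=|\zeta-\zeta_0|\leqslant2\rho$ for one of
the distances $\rho$, and $\rho\leqslant2$. For given $\zeta_0$ and
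$\rho$, the set of such $\zeta$ is covered by an absolutely bounded
number of discs of radius $\rho/4$ centred in that set. On these discs
$\delta\geqslant\rho/4$. Remove their centres and add them to the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Take an annulus from Lemma~\ref{lem:cover}. The curve $S$ is unramified
over it, so a connected component of its preimage is an annulus with a
coordinate $t$ such that $\zeta=\zeta_0+t^d$, where $d\leqslant k$.

We claim that there is a moderate $K_2$ such that on each circle
$|t|=\text{const}$ some single $a$ satisfies $|\eta-\eta_a|\leqslant K_2$.
Let $\rho=|\zeta-\zeta_0|$ on the circle. Choose $O(k)$ points around it
whose successive distances, measured in $\zeta$, are at most $\rho/8$. By
Propositions \ref{prop:modulus} and~\ref{prop:gradient}, for the $l$th
point there is an index $a_l$ such that $\eta-\eta_{a_l}$ is moderate on
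the disc of radius $\rho/4$ about it. Then $\eta_{a_l}-\eta_{a_{l+1}}$ is
moderate on a disc of radius $\rho/8$. Being a quadratic polynomial in
$\zeta$, it is moderate on all of $\{|\zeta-\zeta_0|\leqslant\rho\}$.
Adding these differences proves the claim with $a=a_1$.

For each $a$ expand
\[
t\,\frac{d\log f_a}{dt}=\sum_{j\in\mathbb Z}c_jt^j
\]
on the whole component. The coefficient $c_0$ is the winding number of
$f_a$, and in particular it is real. On a circle where
$|\eta-\eta_a|\leqslant K_2$ the left side is moderate, by
Proposition~\ref{prop:gradient}. So if there is such a circle then $c_0$
is moderate, and on every such circle $\sum_{j\ne0}c_jt^j/j$ is moderate,
by Parseval's identity and the Cauchy--Schwarz inequality. By
\eqref{eq:theta}, on the union of these circles a lift of $\theta$ to the
universal cover satisfies
\[
\theta=c_0\arg t+\text{const}+\Om .
\]

Let $U$ be one of the four half annuli defined by
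$\re(i^l(\zeta-\zeta_0))>0$. On a sheet of $S$ over $U$ the function
$\arg t$ varies by at most $\pi$. So the values of a lift of $\theta$ lie
in $k$ intervals of moderate length, one for each $a$. The sheet is
connected, so the lift has moderate oscillation, and it is moderate after
we subtract a multiple of $2\pi$.

This deals with $|\zeta|\leqslant1$. Rotation through $\pi$ about the
$x_2$-axis acts by $(\zeta,\eta)\mapsto(-1/\zeta,\eta/\zeta^2)$. It
replaces $X$ by the solution $(-X_1,X_2,-X_3)$ of Nahm's equations and
interchanges $f_0$ and $f_\infty$. By the second identity in \eqref{eq:m}
it preserves $\theta$. The same argument for the rotated data therefore
deals with $|\zeta|\geqslant1$. The resulting sets $U$ are images of half
annuli under $\zeta\mapsto-1/\zeta$, and so they too satisfy (ii).
\end{proof}

\section{Counting critical points}\label{sec:count}

We now combine Theorem~\ref{thm:phase} with the following version of
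Khovanskii's theorem \cite{Kh}. We include his argument, since we need
the dependence on all the parameters.

\begin{lemma}\label{lem:kh}
Let $Y_0\subset\R^N$ be the common zero set of polynomials
$F_1,\dots,F_b$ whose differentials are independent along $Y_0$. For
$1\leqslant i\leqslant r$ let $Y_i$ be the zero set of a smooth function
$\phi_i$ on $Y_{i-1}$. Suppose that at the points of $Y_i$ the
differential $d\phi_i$ is non-zero and is the restriction to $Y_{i-1}$ of
a polynomial one-form $\omega_i$. Let $G\colon\R^N\to\R^{N-b-r}$ be a
polynomial map. If the $F_j$, the $\omega_i$ and $G$ have degree at most
$D$, where $D\geqslant2$, then $G|_{Y_r}$ has at most
$2^r(2^{r+1}ND)^N$ non-degenerate zeros.
\end{lemma}

\begin{proof}
We allow $G$ to have any degree, and prove the bound $2^r(2^rE)^N$ for
any $E\geqslant ND+\sum\deg G_j$. For $r=0$ this follows from B\'ezout's
theorem.

Let $r>0$, and mark finitely many non-degenerate zeros. They persist if
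we add a small constant to $G$, so we may suppose that $0$ is a regular
value of $G$ on both $Y_{r-1}$ and $Y_r$. Then
$\Gamma=Y_{r-1}\cap G^{-1}(0)$ is a smooth curve, closed in $\R^N$, on
which $\phi_r$ has only simple zeros. It is oriented by the $(N-1)$-form
\[
\Omega=\textstyle\bigwedge_jdF_j\wedge\omega_1\wedge\dots\wedge
\omega_{r-1}\wedge\bigwedge_jdG_j .
\]
The polynomial $J=*(\Omega\wedge\omega_r)$ has degree at most $E$. At a
zero of $\phi_r$ on $\Gamma$ it has the sign of the derivative of
$\phi_r$, so it has opposite signs at consecutive zeros.

It follows that $J$ takes every sufficiently small value $\varepsilon$
inside each arc of $\Gamma$ running from one marked point to the next.
The number of these arcs is the number of marked points, less the number
of non-compact components containing a marked point. Each such component
meets every sufficiently large sphere about the origin. Choose
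$\varepsilon$ and the sphere so that the intersections are transverse.
The number of marked points is then at most the total number of
non-degenerate zeros of two systems on $Y_{r-1}$, obtained by adjoining
to $G$ either $J-\varepsilon$ or the equation of the sphere. The
inductive hypothesis applies to both with $2E$ in place of $E$.
\end{proof}

\begin{proposition}\label{prop:count}
For a reduced monopole of charge $k$, let $v$ be one of the functions
$(|\Phi|^2-t)^2$, $(\cE-t)^2$ or $\cE$, where $t\in\R$. For almost every
$\lambda\in\R^3$ the function $v(x)-\lambda\cdot x$ is a Morse function
with at most $2^{ck^2}$ critical points, where $c$ is absolute.
\end{proposition}

\begin{proof}
We first check that almost every $x$ is good and has all its roots
$\zeta_j$ in the sets $U$ of Theorem~\ref{thm:phase}. Only finitely many
points of $S$ lie over no $U$, and the points $x$ on these lines form a
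null set. For any other $x$, the polynomial $P_x$ has degree $2k$. It has
a multiple root only if $x$ is a critical value of the projection to
$\R^3$ of the three-manifold
$\{(x,\zeta):P_x(\zeta)=0,\ \zeta\in\bigcup U\}$. By Sard's theorem these
also form a null set.

The smooth map $\operatorname{grad}v$ takes null sets to null sets. So
for almost every $\lambda$, all solutions of
$\operatorname{grad}v=\lambda$ are non-degenerate and are points of the
kind just described. There are $2^{O(k^2)}$ ways to choose sets
$U^1,\dots,U^{2k}$ from Theorem~\ref{thm:phase}. It is enough to fix one
choice and count the solutions whose roots can be ordered so that
$\zeta_j\in U^j$.

Take real coordinates $x_1,x_2,x_3$ and $u_j,\tau_j$, and complex
coordinates $\zeta_j,\xi_j$ and $\xi_0$, where $1\leqslant j\leqslant2k$.
Impose the equations
\[
P_x(\zeta_j)=0,\quad
\xi_j\,P_x'(\zeta_j)\,P_\eta(\zeta_j,\eta_x(\zeta_j))=1,\quad
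\xi_0\prod_{i<j}(\zeta_i-\zeta_j)=1 .
\]
For each inequality $g>0$ defining $U^j$, take a further real coordinate
$y$ and impose $y^2g(\zeta_j)=1$. This defines $Y_0\subset\R^N$ with
$N=O(k)$. The equations have independent differentials, since they can be
solved in turn for the $\zeta_j$ and then for the auxiliary coordinates.
Thus $x$, $u$ and $\tau$ are local coordinates on $Y_0$.

At each point of $Y_0$ the point $x$ is good. The $w_j$ are smooth
functions on $Y_0$, and by Theorem~\ref{thm:phase} they have smooth
arguments $\theta_j$ with $|\theta_j|<\pi\kappa$. By Lemma~\ref{lem:Q},
\begin{equation}\label{eq:dw}
\frac{dw_j}{w_j}=\varpi_j:=
\xi_j\,P_x'(\zeta_j)\,Q(\zeta_j,\eta_x(\zeta_j))\,d\zeta_j
-2\,d\bigl(m_x(\zeta_j)\bigr),
\end{equation}
and this is a polynomial one-form. Let $r=4k$, and define
$Y_1,\dots,Y_r$ by the successive vanishing of the functions
\[
u_j-|w_j|,\qquad\tau_j-\tan(\theta_j/2\kappa).
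\]
Where these functions vanish, their differentials are non-zero and are
given by the polynomial forms
\[
du_j-u_j\re\varpi_j,\qquad
d\tau_j-\frac{1+\tau_j^2}{2\kappa}\im\varpi_j .
\]
The projection $Y_r\to\R^3$ is a local diffeomorphism whose image
contains all the points to be counted, and on $Y_r$ we have
\begin{equation}\label{eq:w}
w_j=u_j\Bigl(\frac{1+i\tau_j}{1-i\tau_j}\Bigr)^{\kappa}.
\end{equation}

Apply Cramer's rule to \eqref{eq:interp}. By Proposition~\ref{prop:higgs},
the entries of $R$ and $R^{-1}$ are quotients of polynomials of moderate
degree in the $\zeta_j$ and $w_j$, with denominators that do not vanish
on $Y_r$. The derivatives of $\zeta_j$ and $w_j$ with respect to $x$ are
polynomials of moderate degree in $w_j$ and our coordinates, by implicit
differentiation and \eqref{eq:dw}. Now $\operatorname{grad}v$ is a fixed
polynomial in $t$ and the derivatives of $|\Phi|^2$ of order at most
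three. Proposition~\ref{prop:higgs} and \eqref{eq:w} therefore express it
on $Y_r$ as a quotient of real polynomials of moderate degree, with
nowhere vanishing denominator.

Clearing this denominator turns $\operatorname{grad}v=\lambda$ into a
system $G=0$ and preserves non-degeneracy. Lemma~\ref{lem:kh} applies
with $r=4k$, $N=O(k)$ and $D=2^{O(k)}$, and gives at most $2^{O(k^2)}$
solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let the monopole be arbitrary, and let $v$ be one of the functions in
Proposition~\ref{prop:count}. By that proposition and (b) of
\S\ref{sec:twistor}, $v$ can be approximated in $C^1$ on any compact set
by Morse functions $\tilde v$ with at most $2^{ck^2}$ critical points.

For (ii), take $v=(|\Phi|^2-t)^2$ or $v=(\cE-t)^2$. This function is real
analytic \cite{JT} and has a positive limit at infinity. By the theorem
of \L ojasiewicz \cite{Lo}, every small $\varepsilon>0$ is a regular
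value of $v$, and the compact manifold with boundary
$W=\{v\leqslant\varepsilon\}$ deformation retracts onto $v^{-1}(0)$. If
$\tilde v$ is close enough to $v$, then its gradient points outwards
along $\partial W$. The Morse inequalities then bound the sum of the
Betti numbers of $W$ by the number of critical points of $\tilde v$. This
proves (ii), and (i) follows from the case $|\Phi|^2=0$.

For (iii), take $v=\cE$. Surround any finite collection of strict local
maxima by disjoint closed balls, on whose boundaries $\cE$ is smaller
than at their centres. A close approximation $\tilde v$ has a critical
point inside each ball.
\end{proof}

\begin{remark}
Two questions are left open. We have not shown that the zeros of $\Phi$
are always isolated, although Theorem~\ref{thm:main} bounds the number
and the topology of any components of positive dimension. Nor do we
expect the bound to be sharp: the factor $2^{ck^2}$ already arises from
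the doubling of degrees in Lemma~\ref{lem:kh}, and the true maximum may
well be polynomial in $k$.
\end{remark}

\end{document}
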